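\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\mypar}[1]{\par\medskip\noindent\textbf{#1}\enspace\ignorespaces}

\newcommand{\At}{\mathbb{A}}
\newcommand{\ol}{\overline}
\newcommand{\bAz}{\ol{\At}_0}
\newcommand{\nb}[1]{\mathord{|}#1}
\newcommand{\aeq}{\equiv_\alpha}
\newcommand{\seq}{\subseteq}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\FN}{\mathsf{FN}}
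\newcommand{\ub}{\mathsf{ub}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\learn}{\mathsf{L}}
\newcommand{\Ldata}{\mathsf{L}_{\mathsf{data}}}
\newcommand{\teach}{\mathsf{T}}

\begin{document}
\title{Learning Automata with Name Allocation\\ from Data Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Learning Automata with Name Allocation from Data Queries}
\institute{}
\maketitle

\begin{abstract}
Bar automata are finite acceptors for words and trees with name binders. Under
local freshness semantics, they describe a class of non-deterministic register
automata with decidable inclusion. Frank, Milius, Rot and Urbat showed that every
active learner for finite alphabets yields a learner for bar automata, provided
that the teacher knows where the binders are. They asked whether a teacher who
sees only the data suffices. We show that it does, for finite words, finite trees
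and infinite words, with no additional equivalence queries. For finite inputs, a
counterexample of size $m$ costs at most $m$ additional membership queries. For
infinite words, the number of additional queries is polynomial for any fixed
number of registers. The main tool in that case is a search for a lasso in an
unknown B\"uchi automaton by wildcard queries. We also prove unconditional lower
bounds for both kinds of teacher: deterministic bar automata cannot be learned in
polynomial time, and if states are counted up to renaming, a factorial dependence
on the number of registers is unavoidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

In active automata learning, a model of a system is inferred from the answers to
membership and equivalence queries. Angluin's algorithm $\mathsf{L}^*$ for
deterministic finite automata~\cite{ang87} has been carried over to trees~\cite{dh03},
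to infinite words~\cite{fcctw08}, and to automata whose inputs contain data values
from an infinite domain~\cite{chjs16,mssks17}. In the presence of data,
non-determinism is a serious obstacle. It adds expressive power, and it makes
equivalence of register automata undecidable.

\emph{Bar automata}~\cite{skmw17,uhms21,ps24} retain non-determinism and have a
decidable inclusion problem. They read plain letters $a$ and binders $\nb a$, and
they accept \emph{bar languages}, which are closed under renaming of bound names.
Erasing the bars turns a bar language $L$ into the data language $\LF(L)$, its
\emph{local freshness} semantics. The main theorem of Frank, Milius, Rot and
Urbat~\cite{fmru25} converts any learner for regular languages of words, infinite
words or trees into a learner for the corresponding bar automata.

That theorem needs a teacher who answers questions about $L$ itself. Binders,
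however, record how an automaton uses its memory. They cannot be observed in the
behaviour of a system, and many different bar languages have the same data
language. Frank et al.\ therefore ask whether $\LF(L)$ can be learned efficiently
from queries about data alone, and they identify the non-injectivity of $\LF$ as
the obstacle~\cite[Sec.~7]{fmru25}. A second limitation of their theorem is that
the regular language being learned may need factorially many states in the number
of names. They suggest learning directly at the level of bar automata or nominal
automata as an alternative.

\mypar{Contribution}
We remove the first limitation and prove that the second is inherent.

Let $D$ be the data language of a bar automaton with $n$ states and $k$ names. We
associate with $D$ a canonical regular language, whose non-deterministic state
complexity obeys the same bound as that of the language learned in~\cite{fmru25}.
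Suppose that some learner infers this regular language with $M$ membership and $E$
equivalence queries. Our main result (Theorem~\ref{thm:main}) is that $D$ can then
be learned from a teacher who knows only $D$, with $E$ equivalence queries and
\[
\begin{array}{ll}
M+mE &\quad\text{membership queries for finite words and trees,}\\[2pt]
M+E\cdot(n(m+1)^k)^{O(1)} &\quad\text{membership queries for infinite words,}
\end{array}
\]
where $m$ bounds the size of the teacher's counterexamples. For finite inputs and
languages invariant under renaming, $k$ need not be known (Theorem~\ref{thm:unknown}).

The difficulty is that a counterexample may contain far more equalities between
data values than $k$ registers can track. It has to be \emph{thinned}: we must
discard equalities without leaving $D$. For finite inputs, a greedy procedure does
this. For infinite words the greedy procedure fails, because acceptance can be lost
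in the limit. We solve this case by showing that an accepted lasso of an unknown
B\"uchi automaton can be found with polynomially many queries on lassos with
wildcards (Theorem~\ref{thm:lasso}). These queries may be exponentially long.

Our lower bound (Theorem~\ref{thm:lower}) holds for our teacher and for that
of~\cite{fmru25}, and it needs no complexity assumption. Every learner whose
hypotheses are bar automata needs time $2^k$ on some deterministic bar automata with
$2k+2$ names and $O(k^3)$ states. It needs time $k!$ on some languages with $k+2$
names whose minimal automata have $O(k^3)$ states up to renaming.

\mypar{Related Work}
The closest work is~\cite{fmru25}, from which we take the architecture of an
internal learner and a teaching assistant. Bollig et al.~\cite{bhlm14} learn
session automata from data queries. They use global freshness, under which a data
word determines its binders. Learners for register and nominal
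automata~\cite{chjs16,mssks17,dfhjst24,fjst26} and for nominal tree
automata~\cite{nts22} apply to deterministic languages. Moerman and
Sammartino~\cite{ms22} treat residual automata, whose languages are incomparable
with those of bar automata~\cite[Sec.~3]{fmru25}.

The order that adds bars to an input, and the criterion for inclusion in
Proposition~\ref{prop:canon}(2), come from the decidability proofs
in~\cite{skmw17,uhms21,ps24}. Greedy thinning is the method of Valiant~\cite{val84}
and Angluin~\cite{ang88} for monotone formulas in disjunctive normal form. Angluin,
Antonopoulos and Fisman~\cite{aaf19} find lassos by subset queries whose inputs are
arbitrary B\"uchi automata. Wildcard queries are more restricted, since they cannot
impose an acceptance condition.

For deterministic nominal automata with $n$ orbits and dimension $k$,
Zhou~\cite{zhou24} proves an upper bound of $n^{O(k)}/k^k$ queries, and the recent
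learner of Fujinami~\cite{fuj26} asks factorially many membership queries. Our
lower bound applies to this model too (Remark~\ref{rem:lower}). Its proof combines
fingerprinting of the equality function with an adversary argument in the style of
Hellerstein et al.~\cite{hprw96}.

\section{Active Automata Learning}\label{sec:mat}

We treat three kinds of \emph{inputs} over a finite alphabet: finite words,
infinite words and finite ranked trees. An \emph{automaton} is, accordingly, a
non-deterministic finite automaton (NFA), a B\"uchi automaton or a finite tree
automaton, and its language is called \emph{regular}. Infinite words in queries are
\emph{lassos} $uv^\omega$, given by the pair $(u,v)$. Two distinct regular
$\omega$-languages differ on a lasso. The \emph{size} of a finite input is its
number of positions, and the size of a lasso is $|uv|$.

A \emph{teacher} for a language $K$ answers two kinds of queries~\cite{ang87}. A
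\emph{membership query} asks whether an input lies in $K$. An \emph{equivalence
query} presents an automaton $\Hy$, the \emph{hypothesis}. The answer is `yes' if
$L(\Hy)=K$, and otherwise an element of the symmetric difference $L(\Hy)\oplus K$.
Learning ends with the answer `yes'. A learner has \emph{cost} $(M,E)$ on $K$ if it
finishes within $M$ membership and $E$ equivalence queries against every teacher for
$K$. As usual, these bounds may depend on the size of the counterexamples that the
learner receives.

\section{Bar Languages and Automata}\label{sec:prelim}

We recall the notions of~\cite{skmw17,uhms21,ps24,fmru25} and then describe local
freshness in a form that suits learning.

\mypar{Bar Inputs}
Fix a countably infinite set $\At$ of \emph{names}. For $B\seq\At$, put
$\ol B=B\cup\{\nb a: a\in B\}$. A \emph{bar input} over $\ol B$ is a finite or
infinite word over $\ol B$ (a \emph{bar string}), or a tree over a fixed finite
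signature in which every node also carries a letter of $\ol B$. Its \emph{shape} is
what remains when these letters are forgotten. Positions are ordered by $<$, from
left to right or from the root to the leaves. A position with the letter $a$ is
\emph{plain}, one with $\nb a$ is \emph{barred}, and both have the name $a$. A
\emph{data input} is a bar input without bars. We write $\ub(w)$ for $w$ with all
bars erased, and $w^X$ for $w$ with bars added at the positions in $X$.

The \emph{binder} of a plain position $j$ with name $a$ is the greatest $i<j$ with
the letter $\nb a$. If there is none, then $j$ and its name are \emph{free}. The set
of free names of $w$ is $\FN(w)$. Two bar inputs are \emph{$\alpha$-equivalent},
written $v\aeq w$, if they have the same shape and the same barred positions, and
each plain position either has the same binder in both or is free in both with the
same name. This agrees with the definition by renaming~\cite[Sec.~4]{fmru25}.

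A \emph{bar language} is a set $L$ of bar inputs of one kind that is closed under
$\aeq$. Its restriction to inputs over $\ol B$ is $L\rs\ol B$, and its data language
is $\LF(L)=\{\ub(w):w\in L\}$.

\mypar{Bar Automata}
A \emph{bar automaton} with $k$ names is an automaton $\A$ over $\ol B$ for a set
$B$ of $k\geq1$ names. (Any finite set of letters is contained in such an alphabet.)
Its bar language $L_\alpha(\A)$ is the closure of its ordinary language $L(\A)$ under
$\aeq$, and its data language is $D(\A)=\LF(L_\alpha(\A))$.

\emph{Bar queries} for a bar language $L$ ask whether a bar input lies in $L$, or
whether $L_\alpha(\Hy)=L$. The theorem of Frank et al.~\cite[Thm.~5.2]{fmru25}
concerns a language $L$ accepted by a bar automaton over a known alphabet $\ol B$.
It turns a learner of cost $(M,E)$ on $L\rs\ol B$ into one that learns $L$ with at
most $M$ bar membership queries and $E$ bar equivalence queries.

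\mypar{Links}
Bar inputs and data inputs can be compared by connecting consecutive occurrences of
each name.

\begin{defn}
The \emph{source} of a plain position $j$ with name $a$ is the greatest position
$i<j$ with name $a$, or the name $a$ itself if there is no such position. If $s$ is
the source of $j$, then $(s,j)$ is a \emph{link} with \emph{target} $j$ and name
$a$. Let $\lambda(w)$ be the set of links of $w$. We write $v\preceq w$ if $v$ and
$w$ have the same shape and $\lambda(v)\seq\lambda(w)$, and we put
$\up L=\{w: v\preceq w\text{ for some }v\in L\}$.
\end{defn}

\begin{expl}
We have $\lambda(abab)=\{(a,1),(b,2),(1,3),(2,4)\}$ and
$\lambda(\nb c\,\nb d\,\nb c\,d)=\{(2,4)\}$, so $\nb c\,\nb d\,\nb c\,d\preceq abab$.
\end{expl}

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item $v\aeq w$ iff $v\preceq w$ and $w\preceq v$.
\item $v\preceq w$ iff $v\aeq w^X$ for some set $X$ of positions.
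\item $D(\A)$ is the set of data inputs in $\up L(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The plain positions are the targets of links. Following links backwards from a
plain position leads to its binder, or to its name if it is free. Conversely, the
source of a bound position is the nearest earlier position that is its binder or
has the same binder. The source of a free position is the nearest earlier free
position with the same name, or else that name.

(2) The links of $w^X$ are those links of $w$ whose targets are not in $X$. For
`only if', let $X$ be the set of barred positions of $v$ and apply (1).

(3) For a data input $d$, we have $\ub(w)=d$ iff $w=d^X$ for some $X$. Now
apply~(2).\qed
\end{proof}

The next lemma is a variant of the name-dropping construction of~\cite{skmw17}.

\begin{lemma}\label{lem:compare}
Let $A,B\seq\At$ be finite. The relations $\preceq$ and $\aeq$ between inputs over
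$\ol A$ and inputs over $\ol B$ are recognized by automata that read both inputs
simultaneously. Their states are the partial injections from $A$ to $B$, of which
there are at most $\min\{(|B|+1)^{|A|},(|A|+1)^{|B|}\}$, and all their runs are
accepting.
\end{lemma}

\begin{proof}
Trees are read top-down. Let $\last_v(a,i)$ be the greatest position $\leq i$ of $v$
with name $a$, or $a$ if there is none. After position $i$ of $(v,w)$, the state is
\[
r=\{(a,b)\in A\times B:\last_v(a,i)=\last_w(b,i)\}.
\]
Initially, $r$ is the identity on $A\cap B$. Suppose that the next position has the
name $a$ in $v$ and $b$ in $w$. If it is plain in $v$, then its link belongs to
$\lambda(w)$ iff it is plain in $w$ and $(a,b)\in r$. The automaton blocks if this
fails. Otherwise it deletes from $r$ all pairs with first component $a$ or second
component $b$, and adds $(a,b)$. For $\aeq$, it also checks that the bars agree.\qed
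\end{proof}

A link $(s,j)$ \emph{spans} a position $i$ if $s<i<j$, where names count as smaller
than all positions. Let $\act(i)$ be the set of sources of the links that span $i$.
The \emph{width} of a bar input is $1+\sup_i|\act(i)|$. It is invariant under
$\aeq$, and it plays the role of the session bound of~\cite{bhlm14}.

\begin{lemma}\label{lem:width}
Let $A$ be a set of $k\geq1$ names. A bar input $w$ is $\alpha$-equivalent to an
input over $\ol A$ iff $\FN(w)\seq A$ and $w$ has width at most $k$. For finite $w$,
such an input can be computed in polynomial time. For a lasso $w$ of size $m$ with
$r$ names, one can compute such a lasso of size $O(m(r+1)^k)$.
\end{lemma}

\begin{proof}
Regard each name as having itself as its name. A link does not span a position with
its own name, so the elements of $\act(i)\cup\{i\}$ have distinct names. This proves
necessity.

For sufficiency, rename the positions in increasing order. A plain position
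receives the new name of its source. A barred position $i$ receives a name in $A$
that differs from the new names of the fewer than $k$ elements of $\act(i)$. We
claim that the elements of $\act(i)\cup\{i\}$ always have distinct new names. If
$i'$ is the predecessor of $i$, then $\act(i)\cup\{s\}\seq\act(i')\cup\{i'\}$, where
the source $s$ of $i$ is omitted if $i$ is barred. If $i$ is the first position,
this set consists of free names. Since $s\notin\act(i)$, the claim follows by
induction. Hence no position spanned by a link receives the name of that link, and
all links are preserved.

For a lasso $w$, Lemma~\ref{lem:compare} gives a B\"uchi automaton with at most
$m(r+1)^k$ states for the equivalent strings over $\ol A$. Take a shortest accepted
lasso.\qed
\end{proof}

\mypar{Canonical Bar Languages}
We now identify the regular languages that the internal learner will infer.

\begin{notation}\label{not:target}
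Until the end of Section~\ref{sec:learn}, $\A$ is an unknown bar automaton with $n$
states over $\bAz$, where $\At_0$ is a known set of $k$ names. Put $D=D(\A)$ and
$D^\top=\up L(\A)$. For finite words and trees, $D^\bot$ is the set of
$\preceq$-minimal elements of $D^\top$.
\end{notation}

\begin{defn}
Let $w$ be a bar input with finitely many names. Rename its binders so that they
have pairwise distinct names outside $\At_0\cup\FN(w)$, and then erase all bars. The
resulting data input $\hat w$ is a \emph{generic instance} of $w$.
\end{defn}

\begin{proposition}\label{prop:canon}
\begin{enumerate}
\item $w\in D^\top$ iff $\hat w\in D$.
\item A bar automaton $\Hy$ over $\bAz$ satisfies $D(\Hy)\seq D$ iff
$L(\Hy)\seq D^\top$. In particular, $D^\top$ and $D^\bot$ depend only on $D$.
\item $D^\bot\seq L_\alpha(\A)$.
\item $D^\top\rs\bAz$ is accepted by an automaton with at most $n(k+1)^k$ states,
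and $D^\bot\rs\bAz$ is regular. Every automaton for either language has the data
language $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The links of $\hat w$ are those of $w$, together with links whose sources are
names outside $\At_0$. No $v\in L(\A)$ has a link of the latter kind. So
$v\preceq\hat w$ iff $v\preceq w$, and Lemma~\ref{lem:links}(3) applies.

(2) `If' follows from Lemma~\ref{lem:links}(3). Conversely, $w\in L(\Hy)$ gives
$\hat w\in D(\Hy)\seq D$, and so $w\in D^\top$. To compare two automata for $D$,
regard both as automata over the union of their alphabets.

(3) Every $w\in D^\bot$ lies above some $v\in L(\A)$, and minimality forces $v\aeq w$.

(4) For $K=D^\top\rs\bAz$, take the product of $\A$ with the automaton of
Lemma~\ref{lem:compare} and guess the input of $\A$. By Lemma~\ref{lem:links}(2) and
upward closure, $D^\bot\rs\bAz$ consists of those $w\in K$ for which no plain
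position $j$ has $w^{\{j\}}\in K$. This set is regular. Both languages have the
upward closure $D^\top$: the first contains $L(\A)$, and by (3) the second contains
a representative of each minimal element. Now apply Lemma~\ref{lem:links}(3).\qed
\end{proof}

\section{Thinning Counterexamples}\label{sec:thin}

A \emph{test} asks whether a bar input lies in $D^\top$. By
Proposition~\ref{prop:canon}(1), it costs one membership query to $D$. Given
$w\in D^\top$ with any number of names, we use tests to find an input $v\preceq w$ in
$D^\top\rs\bAz$.

\mypar{Finite Bar Strings and Bar Trees}
Here it suffices to add bars greedily.

\begin{proposition}\label{prop:thinfin}
Given a finite input $w\in D^\top$ of size $m$, one can compute some $v\preceq w$ in
$D^\bot\rs\bAz$ in polynomial time with at most $m$ tests.
\end{proposition}

\begin{proof}
Visit each plain position once, and add a bar to it if the input stays in $D^\top$.
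Let $w'$ be the result, and let $j$ be plain in $w'$. When $j$ was visited, the
procedure tested an input above $(w')^{\{j\}}$ and found it outside $D^\top$. As
$D^\top$ is upward closed, $(w')^{\{j\}}\notin D^\top$. Thus $w'\in D^\bot$. By
Proposition~\ref{prop:canon}(3), $w'$ is $\alpha$-equivalent to an input over
$\bAz$, and Lemma~\ref{lem:width} computes one.\qed
\end{proof}

\begin{expl}
Let $D$ consist of the words in which some name occurs twice. From left to right,
the word $abcabc$ of width $3$ is thinned to
$\nb a\,\nb b\,\nb c\,\nb a\,\nb b\,c\aeq\nb b\,\nb b\,\nb a\,\nb b\,\nb b\,a$.
\end{expl}

\mypar{Infinite Bar Strings}
Suppose that $D$ requires infinitely many positions to repeat the name of their
predecessor. Then $D^\top$ has no minimal elements. On $a^\omega$, every greedy step
succeeds, but the limit $(\nb a)^\omega$ is not in $D^\top$. We replace the greedy
procedure by a result about ordinary B\"uchi automata.

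Let $\Gamma$ be a finite alphabet and $*\notin\Gamma$ a \emph{wildcard}. A
\emph{completion} of a word over $\Gamma\cup\{*\}$ replaces each occurrence of $*$ by
some letter of $\Gamma$. A \emph{wildcard query} to $J\seq\Gamma^\omega$ asks whether
a given lasso over $\Gamma\cup\{*\}$ has a completion in $J$. The completion need not
be periodic.

\begin{theorem}[Lasso Search]\label{thm:lasso}
Let $J\seq\Gamma^\omega$ be non-empty and accepted by a B\"uchi automaton with $N$
states. Knowing only $\Gamma$, one can find a lasso in $J$ with $O(N^6|\Gamma|^2)$
wildcard queries. The queries and the result have size $(N|\Gamma|+1)^{O(N^2)}$.
\end{theorem}

The proof is in Appendix~\ref{app:lasso}. The algorithm maintains a word $z$ that
induces an idempotent relation on states, and it tries to fill in the wildcards of a
pattern $z*\cdots*z$. It keeps several candidates at once, since an accepting run may
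need different completions in different periods. If the attempt fails, it yields a
new idempotent with fewer strongly connected components. This can happen fewer than
$N$ times.

\begin{proposition}\label{prop:thininf}
Let $w\in D^\top$ be a lasso of size $m$, and put $N=n(m+1)^{k+1}$. Without knowing
$n$, one can compute a lasso $v\preceq w$ in $D^\top\rs\bAz$ with $O(N^8)$ tests. The
tested lassos and $v$ have size $2^{N^{O(1)}}$.
\end{proposition}

\begin{proof}
Let $B$ be the set of names in $w$, and let $\Gamma=\{C\seq B:|C|<k\}$. Then
$|B|\leq m$ and $|\Gamma|\leq N$. For $c\in(\Gamma\cup\{*\})^\omega$, a link $(s,j)$
of $w$ with name $b$ \emph{survives} $c$ if $s\notin\At\setminus\At_0$ and every
position $i$ that it spans has $c_i=*$ or $b\in c_i$. Let $w[c]$ arise from $w$ by
adding bars to the targets of all other links. Put
\[
J=\{c\in\Gamma^\omega: w[c]\in D^\top\}.
\]

\emph{Tests answer wildcard queries to $J$.} If $c$ has a completion $c'\in J$, then
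$w[c']\preceq w[c]$, and so $w[c]\in D^\top$. Conversely, let $u\preceq w[c]$ with
$u\in L(\A)$. Replace each wildcard $c_i$ by the set of names, in $w$, of those links
of $u$ that span $i$. By Lemma~\ref{lem:width}, this set has fewer than $k$ elements.
All links of $u$ survive the resulting completion, which therefore lies in $J$.

Each link of $w$ spans fewer than $m$ positions, and links whose source is a name
have targets at most $m$. So if $c$ is a lasso of size $m'$, then $w[c]$ is a
computable lasso of size $O(mm')$. Moreover, $w[*^\omega]\in D^\top$, because no
input in $L(\A)$ has a free name outside $\At_0$. Hence $J\neq\emptyset$.

\emph{$J$ has a B\"uchi automaton with at most $N$ states.} The automaton guesses a
string $u$ and a run of $\A$ on it. It tracks its position in the lasso $w$ and runs
the automaton of Lemma~\ref{lem:compare} for $u\preceq w$, with one change. On reading
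$c_i$, it also deletes all pairs $(a,b)$ with $b\notin c_i$ before adding the pair for
position $i$. A pair is then still present when a link is checked iff that is a link
of $w$ that survives $c$. So the automaton checks $u\preceq w[c]$, and it has at most
$nm(m+1)^k$ states.

Theorem~\ref{thm:lasso} now yields a lasso $c\in J$. The links of $w[c]$ that span a
position $i$ have distinct names, all in $c_i$. Thus $w[c]$ has width at most $k$, and
its free names lie in $\At_0$. Lemma~\ref{lem:width} gives a lasso $v\aeq w[c]$ over
$\bAz$.\qed
\end{proof}

\section{Learning Data Languages}\label{sec:learn}

We now present the learner $\Ldata$. Its teacher $\teach$ knows only $D$ and answers
\emph{data queries}:
\begin{description}
\item[Membership Queries:] Given a data input $d$, is $d\in D$?
\item[Equivalence Queries:] Given a bar automaton $\Hy$, is $D(\Hy)=D$? If not,
$\teach$ returns a data input in $D(\Hy)\oplus D$.
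\end{description}
An infinite data word in a query or an answer is a generic instance $\hat w$ of a
lasso $w$, and it is communicated as $w$. The bars in this description only say where
a new data value is to be generated. Every lasso without bars describes itself.

\begin{rem}
Lassos without bars would not suffice for any learner. The language `some name occurs
infinitely often' is accepted by a bar automaton~\cite{uhms21}, and it agrees with
$\At^\omega$ on all such lassos. Generic instances do suffice. If $\Hy$ is over
$\bAz$ and $D(\Hy)\neq D$, then $(\up L(\Hy))\rs\bAz$ and $D^\top\rs\bAz$ are distinct
regular languages by Proposition~\ref{prop:canon}(4). They differ on a lasso $w$, and
$\hat w$ is a counterexample.
\end{rem}

Let $K=D^\top\rs\bAz$. For finite inputs, one may choose $K=D^\bot\rs\bAz$ instead.
The learner $\Ldata$ runs an arbitrary learner $\learn$ over $\bAz$, whose queries go
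to a teaching assistant.

A membership query $w$ of $\learn$ is answered by testing $w$. If $K=D^\bot\rs\bAz$,
the assistant also tests $w^{\{j\}}$ for each plain position $j$, and it answers `yes'
iff $w$ passes and all these further inputs fail.

A hypothesis $\Hy$ of $\learn$ is passed to $\teach$ unchanged. If $\teach$ accepts
it, then $\Ldata$ stops. Otherwise the assistant receives a finite data input or a
lasso $w_\teach$ and proceeds in two steps:
\begin{enumerate}
\item It searches for an input $v\in L(\Hy)$ with $v\preceq w_\teach$. This is an
emptiness check on the product of $\Hy$, the input $w_\teach$ and the automaton of
Lemma~\ref{lem:compare}. If it finds such a $v$ (a lasso, in the infinite case), it
returns $v$ to $\learn$.
\item Otherwise, it thins $w_\teach$ by Proposition~\ref{prop:thinfin}
or~\ref{prop:thininf} and returns the result $v$.
\end{enumerate}

\begin{theorem}[Correctness and Complexity]\label{thm:main}
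Suppose that $\learn$ has cost $(M,E)$ on $D^\top\rs\bAz$, and that the
counterexamples of $\teach$ have size at most $m$. Then $\Ldata$ learns a bar
automaton with the data language $D$. It asks at most $E$ equivalence queries, and its
number of membership queries is at most
\begin{enumerate}
\item $M+mE$ for finite words and finite trees;
\item $M+E\cdot(n(m+1)^k)^{O(1)}$ for infinite words.
\end{enumerate}
For finite words and trees, one may instead assume that $\learn$ has cost $(M,E)$ on
$D^\bot\rs\bAz$, with membership queries of size at most $\ell$. The bounds are then
$E$ and $(\ell+1)M+mE$.
\end{theorem}

\begin{proof}
We show that the assistant acts as a teacher for $K$ until $\Ldata$ stops. Membership
queries are answered correctly by Proposition~\ref{prop:canon}(1) and the description
of $D^\bot$ in the proof of Proposition~\ref{prop:canon}(4).

Consider a counterexample. By Lemma~\ref{lem:links}(3) in the finite case, and by
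Proposition~\ref{prop:canon}(1) for $\A$ and for $\Hy$ in the infinite case,
\[
w_\teach\in D^\top\oplus\up L(\Hy).
\]
If step (1) finds $v$, then $w_\teach\in\up L(\Hy)$, and so $w_\teach\notin D^\top$.
Since $D^\top$ is upward closed, $v\notin D^\top$. Thus $v\in L(\Hy)\setminus K$. If
step (1) fails, then $w_\teach\in D^\top$, so thinning applies and gives $v\in K$ with
$v\preceq w_\teach$. The failure of step (1) implies $v\notin L(\Hy)$. In both cases
$v\in L(\Hy)\oplus K$.

In particular, $\teach$ cannot reject a hypothesis with $L(\Hy)=K$. So $\Ldata$ stops
after at most $M$ membership and $E$ equivalence queries of $\learn$.
Propositions~\ref{prop:thinfin} and~\ref{prop:thininf} bound the further tests for
each counterexample.\qed
\end{proof}

\begin{expl}
For finite words, let $s$ be the number of states of the minimal deterministic
automaton (DFA) for $D^\top\rs\bAz$. With the learner of Rivest and
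Schapire~\cite{rs93}, $\Ldata$ asks at most $s$ equivalence queries and $O(ks^2+sm)$
membership queries.
\end{expl}

\begin{rem}
The numbers $M$ and $E$ refer to the counterexamples that $\learn$ receives. For
finite inputs, these have the same size as those of $\teach$, and each is computed in
time polynomial in $(m+1)^k$ and the size of $\Hy$. For infinite words, step (1)
returns a lasso of size polynomial in these two quantities, but step (2) may return an
exponentially long one. In that case, $\learn$ should be a learner whose cost grows
only logarithmically with the size of counterexamples.
\end{rem}

\section{Handling Unknown Input Alphabets}\label{sec:unknown}

For finite inputs, thinning also reveals how many names are needed. Let $D$ be the
data language of a bar word or tree automaton, and assume that $D$ is invariant under
permutations of names. Then a test on $w$ needs no knowledge of $\At_0$, since all
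choices of distinct new names outside $\FN(w)$ give the same answer. The set $D^\bot$
is invariant too, and it has only finitely many free names by
Proposition~\ref{prop:canon}(3). Hence it has none.

Choose sets $B_j$ of $j$ names for $j\geq1$. Each language $D^\top\rs\ol{B_j}$ is
regular by Lemma~\ref{lem:compare}. We use restarts, as in~\cite[Sec.~6]{fmru25}. Run
$\Ldata$ over $\ol{B_j}$, beginning with $j=1$. Whenever the greedy procedure of
Proposition~\ref{prop:thinfin} produces an input of width $j'>j$, restart over
$\ol{B_{j'}}$.

\begin{theorem}\label{thm:unknown}
Let $k$ be the least number of names of a bar automaton for $D$, and let $\learn$ have
cost $(M_j,E_j)$ on $D^\top\rs\ol{B_j}$. The extended learner finds a bar automaton for
$D$ with exactly $k$ names. It asks at most $\sum_{j=1}^kE_j$ equivalence queries and
$\sum_{j=1}^k(M_j+mE_j)$ membership queries.
\end{theorem}

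\begin{proof}
The greedy procedure produces elements of $D^\bot$. They have width at most $k$ by
Proposition~\ref{prop:canon}(3), so $j$ never exceeds $k$. An element of width at most
$j$ has a representative over $\ol{B_j}$ by Lemma~\ref{lem:width}. So, as in
Theorem~\ref{thm:main}, the assistant acts as a teacher for $D^\top\rs\ol{B_j}$ until
the learner stops or restarts. One of the two happens within $E_j$ equivalence and
$M_j+mE_j$ membership queries. The final automaton has $j\leq k$ names, and $j=k$ by
minimality.\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The regular languages learned here and in~\cite{fmru25} contain every renaming of each
of their inputs over the given alphabet. One might hope to avoid the resulting factor
$k!$ by exploiting this symmetry. We show that this is impossible, already for finite
words. The \emph{size} of a hypothesis is its number of states plus its number of
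names. Hypotheses may be non-deterministic and may use any names. The proofs for this
section are in Appendix~\ref{app:lower}.

\begin{theorem}[Dependence on the Number of Names]\label{thm:lower}
Let $k,t\geq1$. Consider learners that use bar queries or data queries, and whose
hypotheses are bar automata of size less than $2^t$.
\begin{enumerate}
\item There is a class of bar DFAs with $2k+2$ names and $O(k^2t)$ states on which
every such learner needs at least $2^k$ queries.
\item There is a class of bar languages $L$, accepted by bar automata over a set $B$ of
$k+2$ names, on which every such learner needs at least $k!$ queries. The states of the
minimal DFA for each $L\rs\ol B$ form $O(kt)$ orbits under the permutations of $B$.
\end{enumerate}
Both bounds hold with counterexamples of length $O(k^2t)$.
\end{theorem}

A larger hypothesis takes time at least $2^t$ to write down. The choices $t=k$ in (1)
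and $t=k^2$ in (2) therefore give the time bounds stated in Section~\ref{sec:intro}.

\begin{rem}\label{rem:lower}
For $t=k^2$, the learner of~\cite{fmru25} with $\mathsf{L}^*$ learns the class in (2)
with $k^{O(k)}$ queries. Its dependence on $k$ is thus optimal on this class up to the
constant in the exponent.

The data languages in (2) are also accepted by deterministic nominal
automata~\cite{bkl14} with $O(kt)$ orbits and dimension $k+2$. If $2^t\geq k+2$, the
bound $k!$ also holds for learners whose hypotheses are deterministic nominal automata
with fewer than $2^t$ orbits. Hence the exponential dependence on the dimension
in~\cite{mssks17,zhou24,fuj26} cannot be removed.
\end{rem}

Next, the term $mE$ in the $D^\bot$ version of Theorem~\ref{thm:main} is optimal up to
a constant factor.

\begin{proposition}\label{prop:overhead}
Let $t\geq1$, $m=4t+1$ and $1\leq e\leq2^t$. There is a class of languages $D$ of data
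words of length $m$, with $k=1$, such that one learner has cost $(0,e+1)$ on all the
languages $D^\bot\rs\bAz$, while every learner needs $\Omega(me)$ data queries for some
$D$.
\end{proposition}

Finally, Theorem~\ref{thm:main} measures cost on a canonical bar language for $D$. One
might prefer to measure it on whichever bar language for $D$ has the smallest DFA. For
efficient learners, this is ruled out by the assumptions of Angluin and
Kharitonov~\cite{ak95}, for instance the hardness of inverting RSA.

\begin{proposition}\label{prop:crypto}
Let $k=3$. Under these assumptions, no learner with data queries and hypotheses over
$\bAz$ learns every $D(\A)$ in time polynomial in $m$ and the size of the minimal DFA
for $L_\alpha(\A)\rs\bAz$.
\end{proposition}

\section{Conclusion and Future Work}\label{sec:concl}

Bar automata for finite words, infinite words and finite trees can be learned from a
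teacher who knows only their data language. The reduction works with any learner for
finite alphabets and adds no equivalence queries. An exponential dependence on the
number of names is necessary for every learner that writes down its hypotheses as bar
automata.

The result for infinite words is weaker than that for finite inputs. The number of
additional queries is polynomial only for fixed $k$, the queries can be exponentially
long, and we have assumed that the alphabet is known. We do not know whether
Theorem~\ref{thm:lasso} holds with queries of polynomial size. We also leave open
whether the bound $2^k$ in Theorem~\ref{thm:lower}(1) can be raised to $k^{\Omega(k)}$.

\begin{thebibliography}{99}

\bibitem{ang87} Angluin, D.: Learning regular sets from queries and counterexamples.
Inf.\ Comput.\ \textbf{75}(2), 87--106 (1987)

\bibitem{ang88} Angluin, D.: Queries and concept learning. Mach.\ Learn.\
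\textbf{2}(4), 319--342 (1988)

\bibitem{aaf19} Angluin, D., Antonopoulos, T., Fisman, D.: Query learning of derived
$\omega$-tree languages in polynomial time. Log.\ Methods Comput.\ Sci.\
\textbf{15}(3) (2019)

\bibitem{ak95} Angluin, D., Kharitonov, M.: When won't membership queries help?
J.\ Comput.\ Syst.\ Sci.\ \textbf{50}(2), 336--355 (1995)

\bibitem{bkl14} Boja\'nczyk, M., Klin, B., Lasota, S.: Automata theory in nominal
sets. Log.\ Methods Comput.\ Sci.\ \textbf{10}(3) (2014)

\bibitem{bhlm14} Bollig, B., Habermehl, P., Leucker, M., Monmege, B.: A robust class
of data languages and an application to learning. Log.\ Methods Comput.\ Sci.\
\textbf{10}(4) (2014)

\bibitem{chjs16} Cassel, S., Howar, F., Jonsson, B., Steffen, B.: Active learning for
extended finite state machines. Formal Aspects Comput.\ \textbf{28}(2), 233--263 (2016)

\bibitem{dfhjst24} Dierl, S., Fiterau-Brostean, P., Howar, F., Jonsson, B., Sagonas,
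K., T{\aa}quist, F.: Scalable tree-based register automata learning. In: TACAS (2024)

\bibitem{dh03} Drewes, F., H\"ogberg, J.: Learning a regular tree language from a
teacher. In: DLT (2003)

\bibitem{fcctw08} Farzan, A., Chen, Y.F., Clarke, E.M., Tsay, Y.K., Wang, B.Y.:
Extending automated compositional verification to the full class of omega-regular
languages. In: TACAS (2008)

\bibitem{fjst26} Fiterau-Brostean, P., Jonsson, B., Sagonas, K., T{\aa}quist, F.:
Leveraging restrictions to optimize register automata learning. arXiv:2611.25186 (2026)

\bibitem{fmru25} Frank, F., Milius, S., Rot, J., Urbat, H.: Learning automata with
name allocation. arXiv:2502.11947 (2025); presented at CMCS 2026

\bibitem{fuj26} Fujinami, H.: Efficient nominal automata computation with strong
nominal sets. arXiv:2611.22327 (2026)

\bibitem{hprw96} Hellerstein, L., Pillaipakkamnatt, K., Raghavan, V., Wilkins, D.: How
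many queries are needed to learn? J.~ACM \textbf{43}(5), 840--862 (1996)

\bibitem{jec21} Jecker, I.: A Ramsey theorem for finite monoids. In: STACS (2021)

\bibitem{mt92} Maass, W., Tur\'an, G.: Lower bound methods and separation results for
on-line learning models. Mach.\ Learn.\ \textbf{9}, 107--145 (1992)

\bibitem{ms22} Moerman, J., Sammartino, M.: Residuality and learning for
nondeterministic nominal automata. Log.\ Methods Comput.\ Sci.\ \textbf{18}(1) (2022)

\bibitem{mssks17} Moerman, J., Sammartino, M., Silva, A., Klin, B., Szynwelski, M.:
Learning nominal automata. In: POPL (2017)

\bibitem{nts22} Nakanishi, R., Takata, Y., Seki, H.: Active learning for deterministic
bottom-up nominal tree automata. arXiv:2208.08319 (2022)

\bibitem{ps24} Prucker, S., Schr\"oder, L.: Nominal tree automata with name
allocation. In: CONCUR (2024)

\bibitem{rs93} Rivest, R.L., Schapire, R.E.: Inference of finite automata using homing
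sequences. Inf.\ Comput.\ \textbf{103}(2), 299--347 (1993)

\bibitem{skmw17} Schr\"oder, L., Kozen, D., Milius, S., Wi{\ss}mann, T.: Nominal
automata with name binding. In: FoSSaCS (2017)

\bibitem{uhms21} Urbat, H., Hausmann, D., Milius, S., Schr\"oder, L.: Nominal B\"uchi
automata with name allocation. In: CONCUR (2021)

\bibitem{val84} Valiant, L.G.: A theory of the learnable. Commun.\ ACM
\textbf{27}(11), 1134--1142 (1984)

\bibitem{zhou24} Zhou, K.: Query learning bounds for advice and nominal automata.
arXiv:2409.10822 (2024)

\end{thebibliography}

\appendix

\section{Details for Section~\ref{sec:thin}}\label{app:lasso}

We prove Theorem~\ref{thm:lasso}. Fix a B\"uchi automaton for $J$, and assume at first
that an upper bound $N$ on its number of states is known.

\mypar{Live and Recurrent Patterns}
Throughout, a \emph{path} is a path of the automaton that stays within one strongly
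connected component containing a reachable final state. A path is \emph{marked} if one
of its transitions enters a final state. A \emph{pattern} is a non-empty finite word
$y$ over $\Gamma\cup\{*\}$, and a \emph{$y$-path} is a path labelled by a completion of
$y$. The pattern $y$ is \emph{live} if there is a $y$-path. It is \emph{recurrent} if
there is a marked closed $y^r$-path for some $r\geq1$.

Both properties can be tested by wildcard queries:
\begin{itemize}
\item $y$ is recurrent iff $*^jy^\omega$ has a completion in $J$ for some $j<N$. Indeed,
the first state of a marked closed path is reachable in fewer than $N$ steps.
Conversely, an accepting run is in the same state at infinitely many boundaries between
copies of $y$, and it visits a final state between two of them.
\item $y$ is live iff $y*^j$ is recurrent for some $j\leq2N$. Indeed, every non-empty
path extends to a marked closed path in at most $2N-2$ further steps.
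\end{itemize}
So recurrence costs $N$ queries and liveness costs $O(N^2)$. A live completion of a live
pattern is found one wildcard at a time, with $|\Gamma|$ liveness tests for each.

It suffices to find a recurrent word $x\in\Gamma^+$. We then find $j<N$ such that
$*^jx^\omega$ has a completion in $J$, and fill in these $j$ wildcards one at a time.

\mypar{Bases}
The \emph{type} of a pattern $y$ is the matrix whose entry at a pair $(p,q)$ of states
is $2$ if there is a marked $y$-path from $p$ to $q$, is $1$ if there is such a path but
no marked one, and is $0$ otherwise. Write $y\sim y'$ if $y$ and $y'$ have the same
type. This is a congruence for concatenation.

Put $R=(2N^2+1)\,N!$. Then $y^R\sim y^{2R}$ for every $y$. To see this, note that for
$i\geq1$, a $y^{iN!}$-path contains a closed $y^e$-path with $1\leq e\leq N$, which can
be repeated $N!/e$ more times. So the types of the patterns $y^{iN!}$ increase entrywise
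with $i$. The entries sum to at most $2N^2$, and the sequence is constant once two
consecutive terms agree. Hence it is constant from $i=2N^2+1$ on.

A \emph{base} is a live word $z\in\Gamma^+$ with $z\sim zz$.

\begin{lemma}\label{lem:base}
Given a live word $x\in\Gamma^+$, one can find a base with the factor $x$ using
$O(N^4|\Gamma|)$ queries.
\end{lemma}

\begin{proof}
Find $j\leq2N$ such that $x*^j$ is recurrent. Then $(x*^j)^N$ is live. Compute a live
completion $xx_1\cdots xx_N$. A path with this label has $N+1$ states at the boundaries
of the factors $xx_i$, and two of them coincide. So some word $y=xx_i\cdots xx_{i'}$
with $i\leq i'$ labels a closed path, and $y^R$ is live. Test the words $y^R$ for all
$i\leq i'$. Any live one is a base.\qed
\end{proof}

Fix a base $z$. A \emph{loop state} is a state with a $z$-path to itself. Two loop
states are equivalent if there are $z$-paths between them in both directions. The
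\emph{rank} of $z$ is the number of equivalence classes. This is the standard
decomposition of an idempotent relation; see e.g.~\cite{jec21}. We use the following
property repeatedly.
\begin{quote}
$(\dagger)$\quad If there is a (marked) $z$-path from $p$ to $q$, then there is a
(marked) $zz$-path from $p$ to $q$ whose middle state is a loop state.
\end{quote}
Indeed, there is a (marked) $z^{N+2}$-path from $p$ to $q$. Two of its $N+1$ inner
boundary states coincide, and this state is a loop state. Split the path there and use
$z^i\sim z$. In particular, the rank lies between $1$ and $N$.

\mypar{Blocks and Their Graphs}
A \emph{block} is a pattern $b=zyz$, where $y$ may be empty. Blocks are closed under
concatenation, and $b\sim zb\sim bz$. The directed graph $G(b)$ has the classes of loop
states as its vertices. It has a (marked) edge from $C$ to $C'$ if there is a (marked)
$b$-path from a state of $C$ to a state of $C'$. Since $b\sim zbz$, there is then such a
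path from every state of $C$ to every state of $C'$. A cycle is \emph{marked} if it
contains a marked edge. The algorithm does not know these graphs.

\begin{lemma}\label{lem:graph}
Let $b$ and $b'$ be blocks.
\begin{enumerate}
\item The edges of $G(bb')$ are the composites of an edge of $G(b)$ with an edge of
$G(b')$. An edge is marked iff it is a composite with a marked factor.
\item $b$ is live iff $G(b)$ has an edge.
\item $b$ is recurrent iff $G(b)$ has a marked cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Edges give paths, which can be concatenated. This proves one direction of each claim.
For the other direction of (1), use $bb'\sim bzb'$ and apply $(\dagger)$ to the middle
$z$. For (2), use $b\sim zbz$, apply $(\dagger)$ to both outer factors, and keep the
part of the path between the two loop states. For (3), take a marked closed
$b^rz$-path and apply $(\dagger)$ to the last $z$. Starting at the loop state gives a
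marked closed $zb^rz$-path. Hence $G(b^r)$ has a marked loop, and by (1), $G(b)$ has a
marked cycle.\qed
\end{proof}

A block $b$ is \emph{full} if $G(b)$ contains the graph of a permutation of the classes.

\begin{lemma}\label{lem:rank}
If a base $z'$ has a factor that is a non-full block with respect to $z$, then $z'$ has
smaller rank than $z$.
\end{lemma}

\begin{proof}
Write $z'=xbx'\sim xzbzx'$ with $b$ not full. Choose one state $p$ from each class of
$z'$. By $(\dagger)$, there are loop states $s_p,t_p$ of $z$ and paths
\[
p\xrightarrow{\ xz\ }s_p\xrightarrow{\ b\ }t_p\xrightarrow{\ zx'\ }p.
\]
Suppose that $s_p$ and $s_q$ are equivalent, or that $t_p$ and $t_q$ are equivalent. In
either case there are $b$-paths from $s_p$ to $t_q$ and from $s_q$ to $t_p$. They give
$z'$-paths between $p$ and $q$ in both directions, so $p=q$. Thus the classes of $z'$
yield edges of $G(b)$ with distinct sources and distinct targets. As $b$ is not full,
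there are fewer such edges than classes of $z$.\qed
\end{proof}

For a non-empty list $Y=(b_1,\dots,b_t)$ of blocks, let $G(Y)$ be the union of the
graphs $G(b_i)$. An edge is marked if it is marked in one of them. We probe this union
with the single block $W(Y)=W_N$, where
\[
W_0=\varepsilon,\qquad W_{l+1}=\prod_{i=1}^{t}\bigl(b_i\,W_l\,b_i^{R-1}\bigr).
\]

\begin{lemma}\label{lem:union}
If $W(Y)$ is recurrent, then $G(Y)$ has a marked cycle. The converse holds if all
members of $Y$ are full.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:graph}. For the converse, choose a
permutation $g_i$ contained in $G(b_i)$ for each $i$. Let $S$ be a strongly connected
component of $G(Y)$ that contains a marked edge. Every edge of a permutation lies on a
cycle, so each $g_i$ maps $S$ to itself.

Regard $W_l$ as a word in the letters $b_1,\dots,b_t$. A \emph{walk along} such a word
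takes one edge of $G(b_i)$ for each letter $b_i$. Since $g_i^R$ is the identity,
induction shows that following the permutations along $W_l$, or along
$b_iW_lb_i^{R-1}$, leads back to the starting vertex.

Suppose that from $C\in S$ there is a walk in $S$ that has at most $l$ edges and ends
with a marked edge. We claim that there is a walk in $S$ from $C$, along a prefix of
$W_l$, that uses a marked edge. Choose $i$ such that the first edge of the given walk
lies in $G(b_i)$, and is marked there if it is the only edge. Follow the permutations
along the first $i-1$ factors of $W_l$, which leads back to $C$. Then take that edge for
the next letter $b_i$. If the given walk has further edges, continue along a prefix of
$W_{l-1}$ by induction. This proves the claim.

As $|S|\leq N$, the claim applies to every $C\in S$ with $l=N$. Extend the walk to the
end of $W_N$ by following the permutations. By Lemma~\ref{lem:graph}(1), every vertex of
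$S$ thus has a marked edge into $S$ in $G(W_N)$. Hence $G(W_N)$ has a marked cycle, and
$W_N$ is recurrent.\qed
\end{proof}

\mypar{The Algorithm}
Since $J\neq\emptyset$, some letter is live, and Lemma~\ref{lem:base} gives an initial
base. A \emph{round} with the base $z$ first finds $j$ with $1\leq j\leq2N$ such that
$z*^jz$ is recurrent. Such a $j$ exists, because each loop state lies on a marked closed
path of length at most $2N$. The round puts $Y=(z*^jz)$ and repeats the following steps
$j$ times.
\begin{enumerate}
\item Replace each member of $Y$ by the live blocks obtained by substituting a letter
for its first wildcard. For each new member, compute and \emph{record} a live completion.
\item If $W(Y)$ is not recurrent, the round fails.
\item As long as some member can be deleted so that $Y$ stays non-empty and $W(Y)$ stays
recurrent, delete it. If more than $N$ members remain, the round fails.
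\end{enumerate}
Before step (1), $G(Y)$ has a marked cycle, by Lemma~\ref{lem:graph}(3) initially and by
the first part of Lemma~\ref{lem:union} afterwards. Step (1) does not change $G(Y)$, so
it leaves $Y$ non-empty. If the round does not fail, then it ends with a recurrent word
$W(Y)\in\Gamma^+$, and we are done.

\begin{lemma}\label{lem:fail}
After a failed round, one can find a base of smaller rank.
\end{lemma}

\begin{proof}
We first show that some recorded block is not full. Suppose that all are full. The graph
of a block contains the graphs of its completions, so every member of $Y$ is full after
step (1). By Lemma~\ref{lem:union}, for each non-empty sublist $Y'$, the block $W(Y')$ is
then recurrent iff $G(Y')$ has a marked cycle. So step (2) does not fail. A simple marked
cycle has at most $N$ edges, so a member can be deleted whenever more than $N$ are left.
Hence step (3) does not fail either, a contradiction.

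Let $x_1,\dots,x_r$ be the recorded blocks. Each is live and has no wildcards. Find the
greatest $i$ such that $x=x_1\cdots x_i$ is live. If $i=r$, then $x$ has a non-full block
as a factor. If $i<r$, then $x$ itself is not full. Otherwise a permutation in $G(x)$
would compose with an edge of $G(x_{i+1})$, and $xx_{i+1}$ would be live. In both cases,
Lemma~\ref{lem:base} gives a base with the factor $x$, which has smaller rank by
Lemma~\ref{lem:rank}.\qed
\end{proof}

\mypar{Proof of Theorem~\ref{thm:lasso}}
By Lemma~\ref{lem:fail}, one of the first $N$ rounds succeeds. A round has at most $2N$
iterations. Each iteration treats at most $N|\Gamma|$ blocks with at most $2N$ wildcards
each. It therefore makes $O(N^2|\Gamma|^2)$ liveness and recurrence tests, which cost
$O(N^4|\Gamma|^2)$ queries. This also bounds the cost of changing the base. The total is
$O(N^6|\Gamma|^2)$. All patterns in a round, and the next base, have length at most
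$|z|\cdot(N|\Gamma|+1)^{O(N)}$. This gives the bound on sizes.

If no bound on the number of states is known, try $N=1,2,4,\dots$ in turn. Abandon a
trial if one of its searches finds nothing, if $Y$ becomes empty, or if $N$ rounds fail.
Confirm any result by one query without wildcards. Each trial obeys the above bounds for
its own value of $N$, and the first trial with a valid bound succeeds.\qed

\section{Details for Section~\ref{sec:lower}}\label{app:lower}

Both parts of Theorem~\ref{thm:lower} use a random target that agrees, on each single
input, with a fixed language $F$ with high probability. No small hypothesis accepts $F$.

\begin{lemma}\label{lem:adversary}
Let $B$ be a set of $\kappa$ names and $\ell=(\kappa+1)t$. Let $U$ be the set of bar
strings of some fixed length with a fixed set $X$ of barred positions. Let $F\seq U$ be a
bar language, let $L_h\seq U$ be a bar language depending on a random parameter $h$, and
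let $q$ be a positive integer. Suppose that
\begin{enumerate}
\item $\Pr_h[w\in L_h\oplus F]\leq1/q$ for every $w\in U$;
\item there are strings $u_x,v_y$ over $\ol B$, for $x,y\in\{0,1\}^\ell$, such that
$u_xv_y\in U$, and $u_xv_y\in F$ iff $x=y$.
\end{enumerate}
Then every learner with bar queries or data queries, and with hypotheses of size less
than $2^t$, needs at least $q$ queries on some $L_h$. This holds with counterexamples of
the same length as the strings in $U$.
\end{lemma}

\begin{proof}
An NFA that accepts $u_xv_y$ exactly for $x=y$ has at least $2^\ell$ states, because
accepting runs on the words $u_xv_x$ must be in distinct states after $u_x$. For a
hypothesis $\Hy$ with $s$ states and $r$ names, Lemma~\ref{lem:compare} gives NFAs for
$L_\alpha(\Hy)\rs\ol B$ and $(\up L(\Hy))\rs\ol B$ with at most $s(r+1)^\kappa<2^\ell$
states. So each of these languages differs from $F$ on some string $w=u_xv_y$.

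With bar queries, answer the first $q-1$ queries according to $F$, using these strings as
counterexamples. Each answer is valid for $L_h$ unless one particular string lies in
$L_h\oplus F$. By (1) and the union bound, all answers are valid for some $h$. On this
target, the learner has not yet finished.

With data queries, answer according to $\LF(F)$. For every bar language $L\seq U$, a data
word $d$ lies in $\LF(L)$ iff it has the right length and $d^X\in L$. So (1) holds for
data words as well. Given $\Hy$, take $w=u_xv_y$ in $\up L(\Hy)\oplus F$ and return a
generic instance $\hat w$ whose new names do not occur in $\Hy$. We have
$\hat w\in D(\Hy)$ iff $w\in\up L(\Hy)$ by Proposition~\ref{prop:canon}(1), and
$\hat w\in\LF(F)$ iff $w\in F$ since $\hat w^X\aeq w$. So $\hat w$ is a counterexample,
and the same union bound applies.\qed
\end{proof}

\mypar{Proof of Theorem~\ref{thm:lower}(1)}
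Let $B$ consist of $c_0,c_1$ and the names $a_{j,e}$ for $1\leq j\leq k$ and
$e\in\mathbb F_2$. Put $\ell=(2k+3)t$ and $\beta_j^e=\nb{a_{j,e}}\,\nb{a_{j,e+1}}$. The
order of these two binders will store one bit. For $z\in\mathbb F_2^{2\ell}$ and
$\delta_1,\dots,\delta_{2\ell+1}\in\mathbb F_2^k$, define
\[
w(z,\delta)=\nb{c_0}\,\nb{c_1}\prod_j\beta_j^0\cdot
\prod_{i=1}^{2\ell}\Bigl(c_{z_i}\prod_j a_{j,\delta_{ij}}\beta_j^0\Bigr)\cdot
\prod_j a_{j,\delta_{2\ell+1,j}}.
\]
These strings have the same length and barred positions, and no two are
$\alpha$-equivalent. Choose $h_1,\dots,h_\ell\in\mathbb F_2^k$ uniformly and
independently, and put $h_{\ell+i}=h_i$. Let $\A_h$ accept the strings
\[
\nb{c_0}\,\nb{c_1}\prod_j\beta_j^0\cdot
\prod_{i=1}^{2\ell}\Bigl(c_{z_i}\prod_j a_{j,e_{ij}}\beta_j^{e_{ij}+z_ih_{ij}}\Bigr)\cdot
\prod_j a_{j,0}
\]
for all $z$ and all $e_1,\dots,e_{2\ell}\in\mathbb F_2^k$. A DFA needs to remember only
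its position and the current bits $z_i$ and $e_{ij}$. So $O(k\ell)=O(k^2t)$ states
suffice.

Put $\sigma_0=0$ and $\sigma_i=e_i+z_ih_i$. The displayed string is $\alpha$-equivalent to
$w(z,\delta)$, where $\delta_i=e_i+\sigma_{i-1}$ for $i\leq2\ell$ and
$\delta_{2\ell+1}=\sigma_{2\ell}$. As $e$ varies, $(\delta_1,\dots,\delta_{2\ell})$ takes
all values, and the sum of all $\delta_i$ is always $\sum_iz_ih_i$. Write $z=xy$ with
$x,y\in\mathbb F_2^\ell$. Then $L_h=L_\alpha(\A_h)$ is the $\alpha$-closure of the strings
$w(xy,\delta)$ with
\[
\sum_{i=1}^{2\ell+1}\delta_i=\sum_{i=1}^{\ell}(x_i+y_i)h_i .
\]
Let $F$ be the $\alpha$-closure of the strings $w(xx,\delta)$ with $\sum_i\delta_i=0$. The
right-hand side above is $0$ if $x=y$, and it is uniformly distributed otherwise. So
Lemma~\ref{lem:adversary} applies with $q=2^k$. The strings $u_x$ and $v_y$ arise by
cutting $w(xy,0)$ after the factor with $i=\ell$.\qed

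\mypar{Proof of Theorem~\ref{thm:lower}(2)}
Let $B=\{c_0,c_1,a_1,\dots,a_k\}$ and $\ell=(k+3)t$. For $x,y\in\{0,1\}^\ell$ and a
permutation $\pi\in S_k$, define
\[
w(x,y,\pi)=\nb{c_0}\,\nb{c_1}\,\nb{a_1}\cdots\nb{a_k}\;
c_{x_1}\cdots c_{x_\ell}\;c_{y_\ell}\cdots c_{y_1}\;c_0c_1\;a_{\pi(1)}\cdots a_{\pi(k)}.
\]
No two of these strings are $\alpha$-equivalent. Choose $h_1,\dots,h_\ell\in S_k$
uniformly and independently. Let $L_h$ be the $\alpha$-closure of the strings $w(x,y,\pi)$
with
\[
\pi=h_1^{x_1}\cdots h_\ell^{x_\ell}\,h_\ell^{-y_\ell}\cdots h_1^{-y_1},
\]
and let $F$ be the $\alpha$-closure of the strings $w(x,x,\mathrm{id})$. If $x=y$, the
product is the identity. If $x_i\neq y_i$, then $h_i$ occurs exactly once in the product,
which is therefore uniformly distributed. So Lemma~\ref{lem:adversary} applies with
$q=k!$, cutting $w(x,y,\mathrm{id})$ after $c_{x_\ell}$.

It remains to count orbits. All $k+2$ names are used after the last binder. Hence
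$L_h\rs\ol B$ consists of the images of the defining strings under the permutations of
$B$. Up to such a permutation, every non-empty residual is thus the residual of a prefix
of a defining string. Consider two such prefixes of equal length, and let $g$ and $g'$ be
the initial parts of the displayed product that they determine. The renaming
$a_i\mapsto a_{g'g^{-1}(i)}$ maps the first residual to the second. So there is one orbit
for each length of a prefix and one for the empty residual, which makes $O(kt)$ in
total.\qed

\mypar{Details for Remark~\ref{rem:lower}}
The minimal DFA for $L_h\rs\ol B$ has $O(kt)\cdot(k+2)!$ states, which gives the upper
bound. A deterministic nominal automaton for $\LF(L_h)$ counts positions and stores the
first $k+2$ names, which must be distinct. It permutes the last $k$ of them according to
the letters $c_{x_i}$ and $c_{y_i}$, and then compares its memory with the end of the word.

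For the lower bound, consider a deterministic nominal automaton with fewer than $2^t$
orbits. Every state reached by a word over $B$ is supported by $B$, and an orbit contains
at most $(k+2)!\leq2^{(k+2)t}$ such states. On words over $B$, the automaton is thus a DFA
with fewer than $2^\ell$ states. So it differs from $\LF(F)$ on some word $\ub(u_xv_y)$,
and the proof of Lemma~\ref{lem:adversary} applies with this counterexample.

\mypar{Proof of Proposition~\ref{prop:overhead}}
For $S\seq\{2,\dots,m\}$, let $w_S$ be the string of length $m$ over $\{a,\nb a\}$ whose
set of plain positions is $S$. Then $w_S\preceq w_T$ iff $S\seq T$. Split $\{2,\dots,m\}$
into sets $P$ and $Q$ of size $2t$. Since $\binom{2t}{t}\geq2^t$, we can fix distinct sets
$P_1,\dots,P_e\seq P$ of size $t$. For arbitrary $S_1,\dots,S_e\seq Q$, let $D$ be the
data language of an automaton that accepts exactly the strings $w_{P_i\cup S_i}$.

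These $e$ strings are pairwise incomparable, so they form $D^\bot\rs\bAz$. The learner
that always conjectures the set of counterexamples received so far has cost $(0,e+1)$ on
this language. On the other hand, for $j\in Q$, a generic instance of
$w_{P_i\cup(Q\setminus\{j\})}$ lies in $D$ iff $j\notin S_i$. So the class shatters a set
of $2te$ data words. By Maass and Tur\'an~\cite{mt92}, learning a class of
Vapnik--Chervonenkis dimension $d$ takes $\Omega(d)$ membership and equivalence queries,
even with arbitrary hypotheses.\qed

\mypar{Proof of Proposition~\ref{prop:crypto}}
Under the stated assumptions, Boolean formulas cannot be predicted in polynomial time from
random examples and membership queries~\cite{ak95}. We reduce from this problem, using the
device of repeated inputs from the same paper.

Let $\varphi$ be a formula over $\wedge,\vee,\neg$ with $\ell$ variables and at most $s$
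leaves. It has an acyclic branching program with at most $s$ inner nodes, which we number
in topological order. Let $\At_0=\{a,c_0,c_1\}$ and $I=\{1,\dots,\ell\}$. For
$x\in\{0,1\}^\ell$, write $c_x=c_{x_1}\cdots c_{x_\ell}$. For $S\seq I$ and a tuple
$\mathbf x=(x^1,\dots,x^s)$ of assignments, put
\[
w(S,\mathbf x)=\nb{c_0}\,\nb{c_1}\,\nb a\;\gamma_1\cdots\gamma_\ell\;
c_{x^1}\cdots c_{x^s}\;c_0c_1,
\]
where $\gamma_i=a$ for $i\in S$ and $\gamma_i=\nb a$ otherwise. Let $\A$ accept those
strings $w(S,\mathbf x)$ for which
\begin{itemize}
\item $S=\{i\}$ and the assignments do not all agree in bit $i$, or
\item $S=I$ and the program accepts when node $j$ reads its variable from $x^j$.
\end{itemize}
A DFA of size polynomial in $s$ and $\ell$ does this. The language $L_\alpha(\A)\rs\bAz$
is the union of the images of $L(\A)$ under the six permutations of $\At_0$, so it also
has a DFA of polynomial size.

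Given a data word $d$ of the right length, add bars to its first three positions, and to
those of the next $\ell$ positions whose name differs from the preceding one. If the
result is not $\alpha$-equivalent to any $w(S,\mathbf x)$, then $d\notin D(\A)$. Otherwise
$d\in D(\A)$ iff $w(S',\mathbf x)\in L(\A)$ for some $S'\seq S$. If the assignments are not
all equal, this holds iff they disagree in some bit $i\in S$. If they all equal $x$, it
holds iff $S=I$ and $\varphi(x)=1$.

So one membership query to $\varphi$ answers a data membership query. Moreover, an example
$x$ for $\varphi$ translates into a generic instance of $w(I,(x,\dots,x))$ with the same
label. Hypotheses over $\bAz$ can be evaluated on data words in polynomial time by
Lemma~\ref{lem:compare}. Replacing equivalence queries by sampling~\cite{ang88} therefore
turns a polynomial-time learner into a polynomial-time predictor for formulas.\qed

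\end{document}
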